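\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\td}{\tilde{\Delta}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\title{Self-duality and classification of free and cofree Hopf algebras over a noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{F1}, Foissy builds a Hopf algebra on the planar rooted trees decorated by a finite set, and proves that it is isomorphic to its graded dual. The isomorphism comes from a symmetric Hopf pairing which is unimodular over $\Z$. This Hopf algebra is free as an algebra and cofree as a coalgebra. By \cite{F2}, over a field of characteristic $\neq2$ these two properties are enough: they imply self-duality, and the Hilbert series then determines the Hopf algebra. In characteristic zero, \cite{F2} also gives a classification up to isomorphisms that need not respect the grading. A commutative analogue, over $\mathbb F_p$ and $\Z_{(p)}$, is due to Ravenel and Wilson \cite{RW}.

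In this paper we prove that \emph{every free and cofree graded Hopf algebra over $\Z$ has a symmetric unimodular Hopf pairing}, whatever its Hilbert series. The same holds over any principal ideal domain and over the ring of integers of any number field. The pairing is allowed to mix degrees, and an example shows that this cannot be avoided in such generality. Over $\Z$ it can be chosen homogeneous modulo any given integer, and positive semidefinite on the primitive elements.

More generally, we classify free and cofree Hopf algebras over any connected noetherian ring of finite Krull dimension, up to isomorphisms that need not respect the grading. For $p$ prime or zero, let $W^{(p)}(H)$ be the module of primitive elements of $H\otimes_\Z\mathbb F_p$ modulo the decomposable ones, where $\mathbb F_0=\Q$. Theorem \ref{main} says that these modules form a complete system of invariants. In particular, $H$ is isomorphic to its graded dual exactly when each $W^{(p)}(H)$ of finite rank is isomorphic to its dual.

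We first treat $\Q$-algebras and $p$-adically complete rings. The induction on the degree used there, and the idea of refining the grading, come from \cite{F2}. The main work is to glue the local isomorphisms. For this we use elementary automorphisms that mix degrees, as in the usual proofs of strong approximation, and a back-and-forth construction.

Finally, we show that the Hopf algebras of decorated planar trees and the Malvenuto--Reutenauer Hopf algebra are all isomorphic over $\Z$.

\section{Free and cofree Hopf algebras}

\subsection{Definitions}

Rings are commutative and noetherian. A graded Hopf algebra over $R$ is always assumed to have $H_0=R$ and finitely generated projective components $H_n$. We write $H^*=\bigoplus H_n^*$ for the graded dual, $H^+$ for the augmentation ideal, and $\td(x)=\Delta(x)-x\otimes1-1\otimes x$. The subalgebra generated by $H_{\leq n}$ is denoted by $H_{\langle n\rangle}$.

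We call $H$ \emph{free} if it is the tensor algebra of a graded module. Any graded complement of $H^{+2}$ in $H^+$ then generates it freely. We call $H$ \emph{cofree} if $H^*$ is free. From now on, $H$ and $H'$ are free and cofree. Let $P(H)$ be the module of primitive elements, and put
$$Q(H)=H^+/H^{+2},\qquad W(H)=\mathrm{Im}\big(P(H)\to Q(H)\big).$$
The modules $Q(H)$ and $P(H)=Q(H^*)^*$ are projective and commute with base change. For $p$ prime or zero we put $W^{(p)}(H)=W(H\otimes_\Z\mathbb F_p)$, a module over $R\otimes_\Z\mathbb F_p$.

A \emph{Hopf pairing} on $H$ is a bilinear form such that $(1,x)=(x,1)=\varepsilon(x)$ and
$$(xy,z)=(x\otimes y,\Delta z),\qquad (z,xy)=(\Delta z,x\otimes y).$$
It is \emph{unimodular} if $x\mapsto(x,-)$ is a bijection from $H$ onto $H^*$. This bijection is then an isomorphism of Hopf algebras. Morphisms and pairings are not assumed homogeneous unless we say so.

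We use two theorems of Bass.
\begin{description}
\item[$(B_1)$] A countably generated projective module which has infinite rank at every prime ideal is free (\cite{B1}, applied to each connected factor of the ring).
\item[$(B_2)$] If $\dim R\leq d$, and $X,Y$ are finitely generated projective modules of rank $>d$ with $X\oplus R^N\cong Y\oplus R^N$, then $X\cong Y$ \cite{B2}.
\end{description}

\subsection{Construction degree by degree}

An element $c\in H^+\otimes H^+$ is a \emph{cocycle} if $(\td\otimes Id)c=(Id\otimes\td)c$. Let $C_n$ be the module of cocycles of degree $n$, and let $D_n=(H^{+2})_n$. Since $H$ is free, $D_n$ is the quotient of $(H^+\otimes H^+)_n$ by the elements $ab\otimes c-a\otimes bc$. Applied to $H^*$, this gives $C_n=D_n(H^*)^*$. Hence $C_n$ is a direct summand of $(H^+\otimes H^+)_n$, it commutes with base change, and $\td:H_n\to C_n$ is onto. So there is a homogeneous linear map $\sigma:H^+\otimes H^+\to H^+$ such that, after any base change,
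\begin{equation}\label{sigma}
\td\sigma(c)=c\quad\mbox{for every cocycle }c.
\end{equation}
Let $\theta_n:D_n\to C_n$ be the restriction of $\td$, and $Z_n$ its cokernel. Both depend only on the structure of $H$ in degrees $<n$.

\begin{lemma}\label{step}
\begin{enumerate}
\item The map $\td$ induces an exact sequence $0\to W_n\to Q_n\to Z_n\to0$.
\item Suppose a free and cofree structure is given in degrees $<n$. Every surjection from a finitely generated projective module onto $Z_n$ is the map $Q_n\to Z_n$ of an extension of this structure to degree $n$.
\item A graded isomorphism from $H$ to $H'$ in degrees $<n$ extends to degree $n$ if there is an isomorphism $Q_n\to Q'_n$ commuting with the maps to $Z_n\cong Z'_n$.
\end{enumerate}
\end{lemma}
\pf
1. We have $\td x\in\theta_n(D_n)$ if and only if $x\in P_n+D_n$.

2. Lift the surjection to $\delta:V\to C_n$. Adjoin $V$ freely to $H_{\langle n-1\rangle}$, with $\td v=\delta(v)$. The coproduct is coassociative because $\delta(v)$ is a cocycle. The map $\td:D_n\oplus V\to C_n$ is onto, hence split, so the dual algebra is free up to degree $n$.

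3. Identify $H$ and $H'$ in degrees $<n$. Write $H_n=D_n\oplus V$ and $H'_n=D_n\oplus V'$, and let $u:V\to V'$ be the given isomorphism. As $V$ is projective, $\td u-\td=\theta_nr$ on $V$ for some $r:V\to D_n$. Take the identity on $D_n$ and $u-r$ on $V$. $\Box$

\subsection{Case of a ring containing a field}

\begin{lemma}\label{field}
Let $R$ be an $\mathbb F_p$-algebra, $p$ prime or zero. Then $Z_n$ is projective, so $W_n$ is a direct summand of $Q_n$ and commutes with base change. Its rank at a prime ideal depends only on $p$ and on the ranks of the $H_k$ at that ideal. Moreover $W_n(H^*)\cong W_n(H)^*$.
\end{lemma}
\pf for the first assertions we may assume $R$ local. Suppose that in degrees $<n$, $H$ comes by base change from a structure over $\mathbb F_p$ determined by the ranks. Then $Z_n$ is free, and $Q_n\to Z_n$ is isomorphic to a coordinate projection. By Lemma \ref{step}, the same property holds in degrees $\leq n$. For the last assertion, the map $P_n\to Q_n$ of $H^*$ is the transpose of that of $H$, whose image is a direct summand. $\Box$\\

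Thus, if the $H_n$ have constant ranks, each $W^{(p)}(H)$ is either finitely generated projective of constant rank or, by $(B_1)$, free of infinite rank.

\subsection{Case of a torsion-free ring}

Let $l_n\in H_{an}$ be a sequence of divided powers: $l_0=1$ and $\Delta l_n=\sum l_i\otimes l_{n-i}$. Put $l(t)=\sum l_nt^n$ and $\sum\pi_nt^n=t\,l'(t)\,l(t)^{-1}$. The $\pi_n$ are primitive, and $\pi_n\equiv nl_n$ modulo $H^{+2}$. Let $\lambda_n\in H^*_{an}$ be a sequence of divided powers of $H^*$, with associated primitive elements $\rho_n$. The map $\xi\mapsto\sum\xi(l_i)t^i$ is an algebra morphism $H^*\to R[t]$, and $\rho_n$ vanishes on $H^{+2}$. Therefore
\begin{equation}\label{newton}
\rho_n(\pi_n)=n\,\rho_n(l_n)=n\,{\cal N}_n\big(\lambda_1(l_1),\ldots,\lambda_n(l_n)\big),
\end{equation}
where the polynomial ${\cal N}_n$ expresses the $n$-th power sum in terms of the complete symmetric functions.

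\begin{lemma}\label{infinite}
Suppose $R$ is torsion-free over $\Z$ and is not a $\Q$-algebra. If $H\neq R$ has constant ranks, then $W^{(0)}(H)$ has infinite rank.
\end{lemma}
\pf localize $R$ at a maximal ideal containing a prime number $p$. Let $a>0$ be minimal with $H_a\neq0$, and choose $l_1\in H_a$, $\lambda_1\in H_a^*$ with $\lambda_1(l_1)=1$. Both are primitive, and by (\ref{sigma}) they extend to sequences of divided powers. If $n$ is a power of $p$, then ${\cal N}_n(c_1,\ldots,c_n)\equiv c_1^n$ modulo $p$. So $\rho_n(\pi_n)$ is $n$ times a unit, and $\pi_n$ is not decomposable in $H\otimes\Q$. $\Box$

\section{Case of a complete ring}

In this section the base ring $\Lambda$ is either a $\Q$-algebra, and then we put $p=0$, or $p$-adically complete for a prime $p$. A bar denotes reduction modulo $p$, and $\bar W$ means $W(\bar H)$. Finitely generated projective $\bar\Lambda$-modules lift to $\Lambda$. A map between finitely generated projective $\Lambda$-modules is bijective as soon as its reduction is.

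\subsection{Extension of isomorphisms and pairings}

\begin{lemma}\label{extend}
\begin{enumerate}
\item If $\bar W_n\cong\bar W'_n$ for all $n>N$, every graded isomorphism from $H$ to $H'$ in degrees $\leq N$ extends to all degrees.
\item If each $\bar W_n$, $n>N$, carries a symmetric unimodular form, every homogeneous symmetric unimodular Hopf pairing in degrees $\leq N$ extends to such a pairing on $H$.
\end{enumerate}
\end{lemma}
\pf we pass from degrees $<n$ to degree $n$.

1. Let $q:Q_n\to Z_n$ and $q':Q'_n\to Z_n$ be the maps of Lemma \ref{step}. By Lemma \ref{field} their reductions split, with isomorphic kernels. So there is $u:Q_n\to Q'_n$, bijective modulo $p$, such that $q-q'u$ has values in $pZ_n$. Write $q-q'u=q'r$ with $r:Q_n\to pQ'_n$, and apply Lemma \ref{step}-3 to $u+r$.

2. The pairing in lower degrees identifies $C_n$ with $D_n^*$, and so prescribes the pairing on $D_n\times H_n$. On $D_n\times D_n$ we get, in Sweedler's notation,
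$$(ab,cd)=\sum(a',c')(a'',d')(b',c'')(b'',d''),$$
which is symmetric. Hence symmetric extensions to $H_n\times H_n$ exist, and they differ by arbitrary symmetric forms on $Q_n$. Such forms lift from $\bar\Lambda$ to $\Lambda$, so it is enough to find a unimodular extension when $\Lambda=\bar\Lambda$.

Then $\theta_n:D_n\to D_n^*$ is symmetric with projective cokernel. So $D_n=X\oplus Y$, where $Y=\mathrm{Ker}\,\theta_n$, the form is unimodular on $X$, and $Z_n=Y^*$. Choose a complement $V$ of $D_n$ in $H_n$ orthogonal to $X$. By Lemma \ref{step}-1 we may write $V=Y^*\oplus W_n$, where $Y^*$ is paired with $Y$ by evaluation and $W_n$ is orthogonal to $Y$. Take the zero form on $Y^*\times V$ and a symmetric unimodular form on $W_n$. Then $H_n$ is the orthogonal sum of $X$, $W_n$ and the hyperbolic module $Y\oplus Y^*$. $\Box$

\subsection{Changes of grading}

Let $J$ be a set, and $(e_j)$ the basis of $\mathbb N^{(J)}$. A \emph{degree function} is an additive map $|\cdot|:\mathbb N^{(J)}\to\mathbb N$ with finite fibres. A \emph{minimal refinement} of the grading of $H$ is a Hopf algebra grading $H=\bigoplus H_\nu$ by some $\mathbb N^{(J)}$, with a degree function, such that $H_n=\bigoplus_{|\nu|=n}H_\nu$ and $\bar W_\nu=0$ unless $\nu$ is one of the $e_j$. Note that $\bar W_{e_j}=\bar H_{e_j}$.

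\begin{lemma}\label{refine}
Suppose given a minimal refinement in degrees $\leq N$, and a finite decomposition $\bar W_n=\bigoplus_{j\in J_n}X_j$ for each $n>N$. The refinement extends to $H$, with new indices $j\in J_n$ such that $|e_j|=n$ and $\bar H_{e_j}\cong X_j$.
\end{lemma}
\pf suppose it is built in degrees $<n$. Then $Z_n=\bigoplus_{|\nu|=n}Z_\nu$, and each $\bar Z_\nu$ is projective. Choose a projective module $V_\nu$ with a surjection onto $Z_\nu$ which is bijective modulo $p$. For $j\in J_n$, lift $X_j$ to a projective module $V_{e_j}$ and map it to zero. The construction of Lemma \ref{step}-2, with multihomogeneous lifts, gives a structure in degrees $\leq n$ having the required refinement. By the proof of Lemma \ref{extend}-1 it is isomorphic to that of $H$, through the identity in degrees $<n$. $\Box$\\

A \emph{regrading} consists in choosing a minimal refinement and then a new degree function $|\cdot|'$. The Hopf algebra stays free and cofree, and its graded dual does not change. The new $\bar W_n$ is the sum of the $\bar H_{e_j}$ with $|e_j|'=n$. Suppose that $|e_j|'=|e_j|$ when $|e_j|\leq N$, and $|e_j|'>N$ otherwise. Then $H_0,\ldots,H_N$ and $H_{>N}$ do not change, and we speak of a regrading \emph{above $N$}.

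\begin{prop}\label{normal}
If $\bar W_{>N}$ is finitely generated, a regrading above $N$ concentrates it in degree $N+1$. If it is free of infinite rank, three regradings above $N$ make $\bar W_n\cong\bar\Lambda$ for all $n>N$.
\end{prop}
\pf the first case follows from Lemma \ref{refine}. The second is an Eilenberg swindle. By $(B_1)$ every $\bar W_{>n}$ is free of infinite rank. So any finitely generated projective module is a direct summand of $\bar W_{n+1}\oplus\ldots\oplus\bar W_{n'}$ for large $n'$. We can therefore cut $\bar W_{>N}$ into consecutive finite blocks
$$X_1,\quad Y_1\oplus X_2,\quad Y_2\oplus X_3,\quad\ldots$$
with each $X_i\oplus Y_i$ free. A first regrading puts the $i$-th block in degree $N+i$. A second puts $X_i\oplus Y_i$ in degree $N+i$. A third gives distinct consecutive degrees to the vectors of bases of these free modules. $\Box$\\

Combining this with Lemma \ref{extend}, we obtain:

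\begin{cor}\label{local}
\begin{enumerate}
\item Suppose $\bar W_{>N}\cong\bar W'_{>N}$, this module being finitely generated or free. Every graded isomorphism in degrees $\leq N$ extends to an isomorphism $H\to H'$.
\item Suppose $\bar W_{>N}$ is free, or is finitely generated and carries a symmetric unimodular form. Every homogeneous symmetric unimodular Hopf pairing in degrees $\leq N$ extends to a symmetric unimodular Hopf pairing on $H$ with $H_{\leq N}\perp H_{>N}$.
\end{enumerate}
\end{cor}

\section{The Hopf algebra $E$}

\subsection{Construction}

By Lemma \ref{step}-2 there is a free and cofree Hopf algebra $F$ over $\Q$ with $\dim W_n(F)=1$ for all $n\geq1$. Fix a minimal refinement with $J=\{1,2,\ldots\}$, $|e_j|=j$ and $F_{e_j}=\Q z_j$. The proof of Lemma \ref{extend}-2, applied to each multidegree, gives a multihomogeneous symmetric unimodular Hopf pairing $\langle\,,\rangle$ with $\langle z_j,z_j\rangle=1$. We identify $F^*$ with $F$ and write $\dagger$ for adjoints.

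Fix multihomogeneous free generators $y_1,y_2,\ldots$ of nondecreasing degrees, among which are the $z_j$. Let $\beta_k$ be the multidegree of $y_k$. Let $(\eta_k)$ be the basis of $P(F)$ such that $\langle\eta_k,y_l\rangle=\delta_{k,l}$. Then $\eta_k$ has multidegree $\beta_k$. It equals $z_j$ if $y_k=z_j$, and it is decomposable if $y_k$ is none of the $z_j$.

\begin{lemma}\label{elem}
For $j>|\beta_k|$ there is a Hopf automorphism $u=u_{j,k}(t)$ of $F\otimes\Q[t]$ such that:
\begin{enumerate}
\item $u_{j,k}(0)=Id$, and $u$ is homogeneous for the regrading which lowers the degree of $e_j$ to $|\beta_k|$;
\item $u$ fixes the elements of degree $<j$, and $u(z_j)=z_j+t\eta_k$;
\item $u^\dagger(y_l)=y_l+t\delta_{k,l}z_j$ for $l\leq k$, and $u^\dagger(z_j)=z_j$;
\item $u$ and $u^\dagger$ fix $z_n$ for $n>j$.
\end{enumerate}
\end{lemma}
\pf choose $\sigma$ multihomogeneous. Put $u(z_j)=z_j+t\eta_k$ and, by induction for the other generators,
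$$u(y_l)=y_l+\sigma\big((u\otimes u)\td y_l-\td y_l\big).$$
By (\ref{sigma}) this defines a Hopf endomorphism. It has the form $\sum t^ru_r$, with $u_0=Id$ and $u_r(F_\nu)\subseteq F_{\nu-re_j+r\beta_k}$. Since $j$ does not occur in $\beta_k$, $u$ is unipotent on each component of the regrading, and it fixes $F_\nu$ when $j$ does not occur in $\nu$. This gives bijectivity, the existence of $u^\dagger$, and the assertions on $u$.

Next, $u_r^\dagger(F_\nu)\subseteq F_{\nu+re_j-r\beta_k}$, which is zero unless $\nu\geq r\beta_k$. So $u^\dagger$ fixes $z_n$ for $n\geq j$. For $l\leq k$ and $r\geq1$, the element $u_r^\dagger(y_l)$ vanishes unless $r=1$ and $\beta_l=\beta_k$. In that case it is a multiple of $z_j$, with coefficient $\langle y_l,u_1z_j\rangle=\delta_{k,l}$. $\Box$

\subsection{Moving one generator}

Let $K$ be a $\Q$-algebra and $E=F\otimes K$. In what follows, $A_i$ is the Hopf subalgebra of $E$ generated by $y_1,\ldots,y_i$. The automorphisms $u_{j,k}(t)$, their adjoints and the inverses of both are called \emph{elementary}. Let $G$ be the group which they generate for $t\in K$.

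A \emph{path} is a finite product $\gamma_s$ of elementary automorphisms whose parameters are polynomials in $s$ over $K$. We evaluate it at integers $s$. For $x\in E$, the element $\gamma_s(x)$ is a polynomial in $s$ with coefficients in $E$. A path fixes $z_n$ for all large $n$.

\begin{lemma}\label{move}
Let $g\in G$, $y=y_{i+1}$ and $\pi\in P(E)$. Let $\|\cdot\|$ be a $p$-adic seminorm on the $\Q$-vector space $E$, and $\epsilon>0$.
\begin{enumerate}
\item There is a path with $\gamma_0=Id$ such that $g_s=g\gamma_s$ equals $g$ on $A_i$ for all $s$, and $\|g_1(y)-g(y)-\pi\|<\epsilon$.
\item If $\pi$ is orthogonal to $y_1,\ldots,y_i$, the same holds with $g_s=\gamma_s^\dagger g\gamma_s$.
\end{enumerate}
\end{lemma}
\pf we describe $\gamma_1$. The path is obtained by multiplying all its parameters by $s$.

1. Write $g^{-1}\pi=\sum_{k\leq r}c_k\eta_k$ with $r>i$, and take $j>|\beta_r|$. By Lemma \ref{elem}, the automorphism $\big(\prod_{k\leq r}u_{j,k}(t_k)\big)u_{j,i+1}(t)^\dagger$ fixes $A_i$ and sends $y$ to $y+t(z_j+\sum t_k\eta_k)$. Take $t=p^e$ and $t_k=p^{-e}c_k$. The error is $p^eg(z_j)$, which is small for large $e$.

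2. Let $r>i$. Choose $j$ such that $g(z_j)=z_j$, and larger than all the degrees occurring in $y_r,g(y_1),\ldots,g(y_{i+1})$. Put $v=\prod_{i<k\leq r}u_{j,k}(t_k)$. Then $v^\dagger$ fixes $A_i$ and sends $y$ to $y+t_{i+1}z_j$. Hence $vgv^\dagger=g$ on $A_i$, and
\begin{equation}\label{cong}
vgv^\dagger(y)=g(y)+t_{i+1}\Big(z_j+\sum_{i<k\leq r}t_k\eta_k\Big).
\end{equation}
This operation can be repeated, each new $j$ being chosen so as to suit all values of the earlier parameters.

By hypothesis $\pi=\sum_{k>i}c_k\eta_k$. Write $c_{i+1}=a^2-b^2$ in $K$. Apply (\ref{cong}) with $r=i+1$, once with $t_{i+1}=a$ and $p^e-1$ times with $t_{i+1}=b$. This adds to $g(y)$ the element $(c_{i+1}+p^eb^2)\eta_{i+1}$ and a combination of some $z_j$, each of which is an $\eta_k$ with $k>i+1$. Fix $e$ such that $p^eb^2\eta_{i+1}$ is small. Up to this error, what remains to be added has the form $\sum_{i+1<k\leq r}c'_k\eta_k$. Apply (\ref{cong}) once more, with $t_{i+1}=p^{e'}$ and $t_k=p^{-e'}c'_k$. The new error is $p^{e'}z_j+p^{2e'}\eta_{i+1}$, which is small for large $e'$. $\Box$

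\section{Gluing the local isomorphisms}

\subsection{Notation}

We say that $H$ satisfies condition $(S)$ if each $W^{(p)}(H)$ of finite rank carries a symmetric unimodular form, and all but finitely many of these modules are free.

In this section $R$ is torsion-free over $\Z$, has finite dimension $d$, and is not a $\Q$-algebra. The Hopf algebras $H,H'$ are different from $R$ and have constant ranks. We treat two cases together:
\begin{description}
\item[(I)] $W^{(p)}(H)\cong W^{(p)}(H')$ for all $p$;
\item[(II)] $H'=H^*$, and $H$ satisfies $(S)$.
\end{description}
Put $K=R\otimes\Q$. By Lemmas \ref{infinite} and \ref{extend} and Proposition \ref{normal}, we may identify $H\otimes\Q$ with $E$, so that the grading of $E$ is obtained from that of $H\otimes\Q$ by regradings. In case (I) we do the same for $H'$. In case (II) we use $H^*\otimes\Q=E^*=E$. The dual of a minimal refinement is minimal, so in both cases $H$ and $H'$ play the same role.

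In case (II), a map $\phi$ is \emph{symmetric} if $\langle\phi x,y\rangle=\langle\phi y,x\rangle$. We call \emph{admissible} the elements of $G$ in case (I), and the elements $\gamma^\dagger\gamma$ with $\gamma\in G$ in case (II). Admissible paths are defined likewise. The inverse of an admissible element is admissible.

From now on $p$ is a prime, $\Lambda$ is the $p$-adic completion of $R$, and $H_\Lambda=H\otimes_R\Lambda$. The words ``almost all'' mean ``all but finitely many''.

\subsection{Case of almost all primes}

\begin{lemma}\label{spread}
Give $E$ any grading obtained from that of $H\otimes\Q$ by finitely many regradings, and fix $N$. For almost all $p$, some sequence of regradings gives $H_\Lambda$ a grading whose projectors in degrees $\leq N$ are those of $E$.
\end{lemma}
\pf we show that this property, taken for all $N$, survives one regrading. Choose $M$ such that $|\nu|'\leq N$ implies $|\nu|\leq M$. For almost all $p$, $H_\Lambda$ has a grading with the old projectors in degrees $\leq M$.

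The projectors onto the $E_\nu$ with $|\nu|\leq M$ are finite in number, and each vanishes on almost all $H_n$. So their denominators are bounded, and they preserve $H_\Lambda$ for almost all $p$. They then refine its grading in degrees $\leq M$. This refinement is minimal: if $\nu$ is not an $e_j$, the map $P_\nu\to Q_\nu$ vanishes after inverting $p$, hence vanishes. Extend the refinement by Lemma \ref{refine}. Give the degree $|e_j|'$ to the indices with $|e_j|\leq M$, and degrees $>N$ to the others. $\Box$

\begin{lemma}\label{almost}
Let $f_s$ be an admissible path and $U\subset E$ a finite set. For almost all $p$ the following holds. For every integer $s$ there is an isomorphism $H_\Lambda\to H'_\Lambda$, symmetric in case (II), which agrees with $f_s$ on $U$.
\end{lemma}
\pf write $f_s=\gamma_s$ in case (I) and $f_s=\gamma_s^\dagger\gamma_s$ in case (II). Choose $N$ such that $E_{\leq N}$ contains $U$ and all the $\gamma_s(U)$.

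We first build an isomorphism $\psi:H_\Lambda\to H'_\Lambda$, symmetric in case (II), which is the identity on $E_{\leq N}$. Regrade $H_\Lambda$ and $H'_\Lambda$ by Lemma \ref{spread}, up to degree $N+d+1$. For almost all $p$, the components of both in these degrees are the $\Lambda$-spans of the monomials in the $y_k$, and $\langle\,,\rangle$ is unimodular on them. The $\eta_k$ are then a basis of the primitive elements, so $\bar W_n\cong R/pR$ in these positive degrees. Thus $\bar W_{>N}$ has rank $>d$, and
$$\bar W_{>N}\oplus(R/pR)^N\cong W^{(p)}(H).$$
The same holds for $H'$. By $(B_1)$ or $(B_2)$, we get $\bar W_{>N}\cong\bar W'_{>N}$ in case (I). In case (II), $\bar W_{>N}$ is free for almost all $p$. Corollary \ref{local} gives $\psi$.

Next we claim that for any path $\gamma_s$ and any $N$, for almost all $p$ and all $s$, there is an automorphism $\gamma'$ of $H_\Lambda$ whose transpose is an automorphism of $H_\Lambda^*$, with $\gamma'=\gamma_s$ and $\gamma'^\dagger=\gamma_s^\dagger$ on $E_{\leq N}$. By enlarging $N$ we see that the claim passes to products. So we may assume $\gamma_s$ elementary. It is then homogeneous for a regrading of $E$ which does not increase degrees. Apply Lemma \ref{spread} to this regrading. For almost all $p$, the components of $H_\Lambda$ of new degree $\leq N$ are spanned by monomials, and the matrices of $\gamma_s^{\pm1}$ on them have entries in $R_{(p)}[s]$. Lemma \ref{extend}-1 extends $\gamma_s$ from these degrees to a graded automorphism $\gamma'$. Both maps commute with the projectors in degrees $\leq N$, so their transposes also agree in these degrees.

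The required isomorphism is $\psi\gamma'$ in case (I), and $\gamma'^\dagger\psi\gamma'$ in case (II). $\Box$

\subsection{Case of a fixed prime}

Fix an integer $m\geq1$. By Corollary \ref{local} with $N=0$, we may fix for each $p$ an isomorphism $\phi_p:H_\Lambda\to H'_\Lambda$, symmetric in case (II).

Let $\hat H=\varprojlim H/p^eH$. We give $\hat H[1/p]$ the $p$-adic norm with unit ball $\hat H$, and likewise for $H'$. The algebra $E$ maps to both spaces with dense image. An element of $E$ lies in $H$ if and only if its image lies in $\hat H$ for every $p$. The product, the coproduct, $\sigma$ and the evaluation of $H^*$ on $H$ extend by continuity, and (\ref{sigma}) remains true.

A \emph{local solution} at $p$ is a compatible system of Hopf isomorphisms $H/p^eH\to H'/p^eH'$, symmetric in case (II), and congruent to $\phi_p$ modulo $m$. The last condition is empty if $p\nmid m$. A local solution defines an isometry $\hat H[1/p]\to\hat H'[1/p]$. An admissible $f$ is \emph{good at $p$} on a subalgebra of $E$ if it agrees there with a local solution.

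\begin{lemma}\label{open}
Let $\phi$ be a local solution at $p$. Let $\alpha\in G$, $a_l=\alpha(y_l)$ and $i\geq0$. If $f$ is admissible and $f(a_l)$ is close enough to $\phi(a_l)$ for all $l\leq i$, then $f$ is good at $p$ on $\alpha(A_i)$.
\end{lemma}
\pf let $B$ be a Hopf subalgebra and $V$ a module of new free generators with $\td V\subseteq B\otimes B$. By (\ref{sigma}), a Hopf morphism $g:B\to\hat H'[1/p]$ extends to $V$ by
$$g(v)=\phi(v)+\sigma\big((g\otimes g-\phi\otimes\phi)\td v\big)+c(v),$$
where $c$ is any linear map with primitive values. In case (I) we take $c=0$. In case (II) we choose $c$ so that
$$\langle gv,x\rangle=\langle gx,v\rangle\ \mbox{ for the generators $x$ of $B$},\qquad\langle gv,v'\rangle=\langle\phi v,v'\rangle\ \mbox{ for }v'\in V.$$
As $\phi$ is symmetric, these conditions prescribe the pairing of $c(v)$ with the generators in terms of $g-\phi$ on $B$ and of the term in $\sigma$.

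In case (II), if $\langle g\,\cdot,\cdot\rangle$ is symmetric on $B$, its extension is symmetric on pairs of generators. It is then symmetric, because a Hopf pairing is determined by its values on such pairs. Indeed, suppose two pairings $b,b'$ agree on pairs of generators, and also whenever the first argument is a product of generators preceding $v$. Then $b(v,-)-b'(v,-)$ vanishes on $1$, on decomposable elements and on generators, so it is zero.

We use this construction in two situations.
\begin{description}
\item[\textnormal{a)}] $B=\alpha(A_l)$ and $V=Ka_{l+1}$. We take $c(v)$ in the span of the primitive elements $(\alpha^\dagger)^{-1}\eta_k$, $k\leq l+1$, which are dual to the $a_k$. Then $(g-\phi)(a_{l+1})$ tends to $0$ with $(g-\phi)(a_1),\ldots,(g-\phi)(a_l)$.
\item[\textnormal{b)}] $B=H_{\langle l\rangle}$ and $V$ is a complement of $D_{l+1}$ in $H_{l+1}$. We take $c(v)$ in $P(H_\Lambda^*)_{\leq l+1}$, the dual of $Q(H_\Lambda)_{\leq l+1}$. If $g\equiv\phi$ modulo $pm$ on $B$, the same holds for the extension.
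\end{description}
Choose $n$ and $k$ such that $\alpha(A_i)\subseteq H_{\langle n\rangle}\otimes\Q\subseteq\alpha(A_k)$. Extend the restriction of $f$ from $\alpha(A_i)$ to $\alpha(A_k)$ by a). If the initial differences are small enough, the result $g$ is congruent to $\phi$ modulo $pm$ on $H_{\leq n}$, hence on $H_{\langle n\rangle}$. Restrict $g$ to $H_{\langle n\rangle}$ and extend it to $H$ by b). We get a Hopf morphism $H\to\hat H'$ congruent to $\phi$ modulo $pm$. It is bijective modulo $p$, hence modulo every $p^e$. So it is a local solution, and it agrees with $f$ on $\alpha(A_i)$. $\Box$

\subsection{Construction of the isomorphism}

\begin{lemma}\label{forth}
Let $\alpha\in G$, and let $f$ be admissible and good at every prime on $\alpha(A_i)$. There is an admissible $f'$, equal to $f$ on $\alpha(A_i)$, which is good at every prime on $\alpha(A_{i+1})$.
\end{lemma}
\pf let $\Sigma$ be the set of primes at which $f$ is not good on $\alpha(A_{i+1})$. It is finite by Lemma \ref{almost}. It is enough to remove one prime $p$ from $\Sigma$, without adding any and without changing $f$ on $\alpha(A_i)$.

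Put $a_l=\alpha(y_l)$ and $a=a_{i+1}$. Let $\phi$ be a local solution at $p$ which agrees with $f$ on $\alpha(A_i)$. Then $\phi(a)-f(a)$ is primitive. In case (II) it is orthogonal to $a_1,\ldots,a_i$, since $\phi$ and $f$ are symmetric. Approximate it by $x\in E^+$, and put $\pi=x-\sigma\td x$. In case (II), subtract also $\sum_{l\leq i}\langle\pi,a_l\rangle(\alpha^\dagger)^{-1}\eta_l$. We obtain $\pi\in P(E)$ as close as we wish to $\phi(a)-f(a)$, and orthogonal to $a_1,\ldots,a_i$ in case (II).

In case (I), apply Lemma \ref{move}-1 to $g=f\alpha$ and $\pi$, and put $f_s=g_s\alpha^{-1}$. In case (II), apply Lemma \ref{move}-2 to $g=\alpha^\dagger f\alpha$ and $\alpha^\dagger\pi$, with the seminorm $\|(\alpha^\dagger)^{-1}x\|$, and put $f_s=(\alpha^\dagger)^{-1}g_s\alpha^{-1}$. In both cases $f_s$ is an admissible path, $f_0=f$, and $f_s=f$ on $\alpha(A_i)$. Moreover $f_1(a)$ is as close as we wish to $\phi(a)$.

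For a prime $q$, let $T_q$ be the set of integers $s$ such that $f_s$ is good at $q$ on $\alpha(A_{i+1})$. By Lemma \ref{open}, $T_q$ is open in the $q$-adic topology, and we may arrange that $1\in T_p$. For $q\notin\Sigma$ we have $0\in T_q$. By Lemma \ref{almost}, $T_q=\Z$ for almost all $q$. The Chinese remainder theorem gives an integer $s$ in $T_p$ and in every $T_q$, $q\notin\Sigma$. Replace $f$ by $f_s$. $\Box$

\begin{prop}\label{global}
There is an isomorphism $\Phi:H\to H'$, symmetric in case (II), which is congruent to $\phi_p$ modulo $m$ for every $p$. On each finite subset of $H$ it coincides with an admissible element.
\end{prop}
\pf consider the triples $(f,\alpha,i)$ satisfying the hypothesis of Lemma \ref{forth}. One of them is $(Id,Id,0)$. Given such a triple and $n$, we have $E_{\leq n}\subseteq\alpha(A_k)$ for some $k$. Applying the lemma several times, we reach a triple with $E_{\leq n}\subseteq\alpha(A_i)$.

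Now $(f^{-1},f\alpha,i)$ satisfies the same hypothesis with $H$ and $H'$ exchanged, and $\phi_p$ replaced by its inverse. Applying the lemma on that side and exchanging again, we also get $E_{\leq n}\subseteq f\alpha(A_i)$. At each step the isomorphism $f:\alpha(A_i)\to f\alpha(A_i)$ extends the preceding one.

Do this for $n=1,2,\ldots$ The union of these isomorphisms is a Hopf automorphism $\Phi$ of $E$, symmetric in case (II). For $x\in E$ and any $p$, there is a local solution taking $x$ to $\Phi(x)$. So $x\in\hat H$ if and only if $\Phi(x)\in\hat H'$. Hence $\Phi(H)=H'$, and the congruences hold. $\Box$

\section{Classification and self-duality}

\subsection{Case of a noetherian ring}

A noetherian ring is a finite product of connected rings, so there is no loss in assuming $R$ connected.

\begin{theo}\label{main}
Let $R$ be a connected noetherian ring of finite Krull dimension. Let $H,H'$ be free and cofree graded Hopf algebras over $R$.
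\begin{enumerate}
\item $H$ and $H'$ are isomorphic Hopf algebras if and only if $W^{(p)}(H)\cong W^{(p)}(H')$ for every $p$, prime or zero.
\item $H$ is isomorphic to $H^*$ if and only if every $W^{(p)}(H)$ of finite rank is isomorphic to its dual.
\item If $H$ satisfies $(S)$, in particular if every $W^{(p)}(H)$ of finite rank is free, then $H$ has a symmetric unimodular Hopf pairing.
\end{enumerate}
\end{theo}
\pf the definition of $W^{(p)}$ does not use the grading, so the condition in 1 is necessary. Point 2 follows from 1, Lemma \ref{field} and $(B_1)$. We prove together the sufficiency in 1, and point 3 with $H'=H^*$. The lowest nonzero component of $H^+$ contributes to $W$ after every nonzero base change. So if one of $H,H'$ equals $R$, both do, and we may exclude this case.

Let $T$ be the ideal of $\Z$-torsion elements of $R$, and $R'=R/T$. Choose $m\geq1$ with $mT=0$. Then $T\cap mR=0$, so $R$ is the fibre product of $R'$ and $R/mR$ over $R'/mR'$. The projective modules $H$ and $H'$ are the corresponding fibre products.

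Corollary \ref{local} gives an isomorphism $\phi_p$ over each $p$-adic completion of $R$, symmetric for point 3. Together they define an isomorphism over $R/mR$. It remains to find one over $R'$, symmetric for point 3, which agrees with it modulo $m$. The hypotheses pass to $R'$ by Lemma \ref{field}. If $R'$ is a $\Q$-algebra, there is no congruence to satisfy, and Corollary \ref{local} applies. Otherwise we use Proposition \ref{global}. $\Box$

\begin{cor}\label{pid}
Let $R$ be a principal ideal domain, the ring of integers of a number field, or $\Z[t_1,\ldots,t_r]$. Every free and cofree graded Hopf algebra over $R$ has a symmetric unimodular Hopf pairing. Two of them with the same Hilbert series are isomorphic.
\end{cor}
\pf each nonzero ring $R\otimes\mathbb F_p$ is artinian, a principal ideal domain, or a polynomial ring over a field. Its finitely generated projective modules of constant rank are free, in the last case by the Quillen--Suslin theorem \cite{Qu}. Apply Theorem \ref{main} and Lemma \ref{field}. $\Box$

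\subsection{Case of the integers}

\begin{cor}
Let $H$ be a free and cofree graded Hopf algebra over $\Z$, and $m\geq1$. There is a symmetric unimodular Hopf pairing on $H$ such that:
\begin{enumerate}
\item $(H_k,H_l)\subseteq m\Z$ for $k\neq l$;
\item $(\pi,\pi)\geq0$ for every primitive $\pi$, with equality only if $\pi\in H^{+2}$.
\end{enumerate}
\end{cor}
\pf we may assume $H\neq\Z$. By Lemma \ref{extend}-2 the $\phi_p$ can be chosen homogeneous, and Proposition \ref{global} gives 1. For $\pi$ primitive, $(\pi,\pi)=\langle\gamma\pi,\gamma\pi\rangle$ for some $\gamma\in G$. Primitive elements are orthogonal to decomposable ones, so this is the sum of the squares of the coefficients of the $z_j$ in $\gamma\pi$. It vanishes only if $\gamma\pi$, hence $\pi$, is decomposable in $E$. As $Q(H)$ is torsion-free, $\pi$ then lies in $H^{+2}$. $\Box$\\

{\it Remarks:}
\begin{enumerate}
\item The pairing of Corollary \ref{pid} cannot always be homogeneous. Let $R=\Z[\omega]$ with $\omega^2=\omega-3$. This is a principal ideal domain with units $\pm1$, and $R/2R=\mathbb F_4$. Take $H_1=Rx$ and $H_2=Rx^2\oplus Ry$, with $\td y=\omega\,x\otimes x$. As $2$ and $\omega$ generate the unit ideal, Lemma \ref{step}-2 extends this to a free and cofree Hopf algebra. A homogeneous unimodular Hopf pairing would have $(x,x)=\pm1$. Its determinant in degree $2$ would be $2(y,y)-\omega^2$, which is not $\pm1$ modulo $2$.
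\item The condition in Theorem \ref{main}-2 can fail. Let $X$ be an invertible module over a $\Q$-algebra, with $X\not\cong X^*$. The tensor algebra of $X$, with $X$ primitive, is free and cofree, and $W^{(0)}=X$.
\item The first half of $(S)$ is necessary in Theorem \ref{main}-3, since the pairing induces a symmetric unimodular form on each $W^{(p)}(H)$ of finite rank. We do not know whether the second half can be dropped over every ring. We also do not determine which families $(W^{(p)})$ occur.
\end{enumerate}

\section{Application to the Hopf algebras of trees}

Let ${\cal A}^{\cal D}_{P,R}$ be the Hopf algebra over $\Z$ of planar rooted forests decorated by a finite nonempty set $\cal D$, and ${\cal A}_{P,R}$ the undecorated one. It is freely generated by the trees, and it is cofree by \cite[Sections 5 and 6]{F1}.

\begin{theo}
A free and cofree graded Hopf algebra $H$ over $\Z$ is isomorphic to ${\cal A}_{P,R}$ if and only if $W^{(p)}(H)$ is infinite-dimensional for every prime $p$. This holds for every ${\cal A}^{\cal D}_{P,R}$ and for the Malvenuto--Reutenauer Hopf algebra of permutations.
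\end{theo}
\pf in ${\cal A}^{\cal D}_{P,R}$, the ladders $l_n$ with a fixed decoration form a sequence of divided powers, and they are among the free generators. The class of $\pi_n$ in $Q$ is $nl_n$, which is nonzero modulo $p$ when $p\nmid n$. So every $W^{(p)}$ is infinite-dimensional. The first assertion now follows from Theorem \ref{main} and Lemma \ref{infinite}.

The Hopf algebra of permutations is free over $\Z$ \cite{PR}. Pairing each permutation with its inverse identifies it with its graded dual \cite{MR}, so it is cofree. The identity permutations form a sequence of divided powers $l_n$, and they give a sequence $\lambda_n$ in the dual with $\lambda_n(l_n)=1$. Since ${\cal N}_n(1,\ldots,1)=1$, formula (\ref{newton}) gives $\rho_n(\pi_n)=n$. So $\pi_n$ is not decomposable modulo $p$ when $p\nmid n$. $\Box$\\

{\it Remark:} by base change, these Hopf algebras are isomorphic over every commutative ring. Over a field of characteristic zero this is stated in \cite{F2}.

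\end{document}
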